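\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ot}{\widetilde{\cO}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hmd}{H_{\mathcal{MD}}}
\newcommand{\Hdel}{H_{\cD}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher Logarithms from a Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

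\begin{abstract}
We give a short proof of Hain's theorem that higher logarithms exist in every
weight, both as multivalued and as ordinary Deligne cohomology classes. The
classes are obtained on the whole generic part of the grassmannians, with no
passage to a smaller open set. They come from an explicit resolution of the
constant sheaf, the Koszul complex of the module of closed polynomial
$p$-forms. We also show that the assertion about rational $K(\pi,1)$s from
which the theorem was first deduced is false as stated.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\ge 1$. Let $G^p_q$ be the variety of those $q$-planes in
$\PP^{p+q}$ that meet every coordinate subspace transversally. Cutting with the
$i$th coordinate hyperplane gives a map $A_i:G^p_q\to G^p_{q-1}$, and these maps
make $(G^p_q)_{0\le q\le p}$ into a truncated simplicial variety $G^p_\bullet$.
Its first term is the torus $G^p_0=\{[1:x_1:\dots:x_p] \mid x_j\neq 0\}$, which
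carries the form
$$
\vol = d\log x_1\wedge\dots\wedge d\log x_p .
$$

Following \cite{bms}, Hain and MacPherson \cite{hm} define a $p$th higher
logarithm to be a primitive of $\vol$ in the double complex of multivalued forms
of weight $\le 2p$ on $G^p_\bullet$. The last component of such a primitive is a
multivalued function $L_p$ on $G^p_{p-1}$ with
\begin{equation}\label{functional}
\sum_{i=0}^{2p}(-1)^iA_i^*L_p=0 .
\end{equation}
The stronger definition of \cite[\S12]{hm} also takes account of rational
structures. It asks for a class in the multivalued Deligne cohomology group
$\Hmd^{2p}(G^p_\bullet,\Q(p))$ that restricts to $\vol$ on $G^p_0$. The main
result of Hain's paper \cite{hain} is that, for each $p$, these objects and
their analogue in ordinary Deligne cohomology exist on some dense Zariski open
subset $U^p_\bullet$ of $G^p_\bullet$. We prove this with
$U^p_\bullet=G^p_\bullet$ (Theorem~\ref{main}), which is the form of the problem
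posed in \cite{hm}.

The cases $p\le 3$ were settled in \cite{hm}. Hanamura and MacPherson
\cite{hanamura} constructed the primitive of $\vol$ on all of $G^p_\bullet$ by an
intricate geometric method; as noted in \cite[\S1]{hain}, this gives the
de~Rham part of the class. Goncharov constructed a single valued cocycle in real
Deligne cohomology in \cite{chow}, where a multivalued version is also
discussed. In \cite{simple} he gave a simple construction, from Aomoto
polylogarithms, of a function satisfying (\ref{functional}) up to a constant,
but not of the rest of the cocycle. Hain's argument starts from Beilinson's
Chern class, whose restriction to $G^p_0$ is computed in \cite{hy}. He moves it
into multivalued Deligne cohomology by a comparison theorem for rational
$K(\pi,1)$ spaces, and introduces a ``constructible topology'' in order to find
open sets to which the comparison applies.

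We need neither Chern classes nor rational $K(\pi,1)$s. A point $\xi$ of $G^p_q$
determines the complement $X_\xi$ of a generic arrangement in $\PP^{p-1}$,
embedded in a torus $T$. The cohomology of the pair $(T,X_\xi)$ in degree $p$,
with coefficients in the polynomials in the logarithms of the coordinates, is
the space $N$ of closed polynomial $p$-forms on the Lie algebra of $T$. So $N$
is a variation of mixed Hodge structure over $G^p_q$ (Section~\ref{sec:N}).
Partial derivatives act on $N$, and the Poincar\'e lemma shows that the
resulting Koszul complex, once truncated, is a resolution
$$
0\to\Q\to R^0\to\dots\to R^p=N\to0
$$
over $G^p_\bullet$ (Section~\ref{sec:koszul}). Over $G^p_0$, the constant
$p$-form is a flat section $e$ of $R^p$, and its simplicial coboundary is zero.
The higher logarithm is the class of $e$ (Section~\ref{sec:main}).

Several of the ingredients are borrowed. That higher logarithms should be
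viewed as extensions of Tate variations is suggested in \cite[\S10]{hain}, and
the use of hyperplane arrangements to produce such extensions goes back to
\cite{bms}. Our coefficients form the logarithm sheaf, and the computation of
Koszul homology below is modelled on the vanishing theorem by which
polylogarithm classes are defined in \cite{bl,hk}. The variation $N$ is a
unipotent analogue of the Aomoto--Gelfand hypergeometric system \cite{ak}. As
far as we know, the resolution $R^\bullet$ and its use here are new.

Two other assertions of \cite{hain} are not recovered. The first is the
technical result \cite[(6.1)]{hain}, which appears there under the heading
``The Main Theorem'': every constructible open subset of $G^p_q$ contains another
that is a $K(\pi,1)$ and a rational $K(\pi,1)$. This cannot be proved, as it
fails for $G^3_1$. The counterexample is in Section~\ref{sec:counter}, on which
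nothing else depends. The second is the uniqueness clause of
\cite[(7.4)]{hain}, which is deduced there from the first. Our class involves no
choices, but we prove uniqueness only under the acyclicity hypothesis that
\cite[(6.1)]{hain} was meant to supply; see (\ref{unique}).
\medskip

\noindent{\sl Conventions.} References to \cite{hain} are to the version of
August 1993. We put $\tau=2\pi\sqrt{-1}$ and $[n]=\{0,\dots,n\}$. For
$p\le n\le 2p$ we abbreviate $G^p_{n-p}$ to $G_n$ and place it in simplicial
degree $n$. Thus $\vol$ lives on $G_p$. Simplicial objects have no degeneracies.
When a functor with values in complexes is applied to $G_\bullet$, or to a
complex of coefficients, we take the total complex, and call its differential
$D$.

\section{Tate Variations}

For a smooth connected complex variety $Y$, let $B^\bullet(Y)$ be the
$\C$-algebra of forms generated by the $d\log f$, where $f$ is a unit on $Y$. All
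of its elements are closed. We use the following concrete kind of variation of
mixed Hodge structure.

\begin{definition}
A {\it Tate variation} on $Y$ consists of
\begin{enumerate}
\item a graded complex vector space $E=\bigoplus E_m$, with each $E_m$ finite
dimensional and $E_m=0$ for $m\ll0$;
\item a flat connection $\nabla$ on $\cO_Y\otimes E$ such that
$\nabla E_m\subseteq B^1(Y)\otimes E_{m-1}$;
\item a $\Q$-structure on the local system of flat sections for which each flat
subbundle $W_{2m}=W_{2m+1}:=\cO_Y\otimes E_{\le m}$ is rational.
\end{enumerate}
A {\it morphism} is a degree preserving linear map $E\to E'$ that respects the
connections and the $\Q$-structures.
\end{definition}

Kernels and cokernels of morphisms are Tate variations. Since morphisms are
graded, each $W_l$ is an exact functor. The trivial variation, with $E=E_0=\C$,
is denoted by $\Q$. A Tate variation on $G_\bullet$ is a Tate variation $E_{(n)}$
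on each $G_n$, together with morphisms $A_i^*E_{(n-1)}\to E_{(n)}$ that satisfy
the simplicial identities.

By (2), the connection makes
$$
\cF(Y,E)=\bigoplus_k B^k(Y)\otimes E_{p-k}
$$
into a complex. For example, $\cF(Y,\Q)$ is $B^p(Y)$, placed in degree $p$.

\section{A Variation over the Generic Grassmannians}\label{sec:N}

Let $p\le n\le 2p$. Let $P$ be the ring of complex polynomials in the
differences of variables $u_0,\dots,u_n$, so that $P=\C[y_1,\dots,y_n]$ with
$y_j=u_j-u_0$. Let $\Lambda^\bullet$ be the exterior algebra on the $dy_j$. We
grade the polynomial de~Rham complex $P\otimes\Lambda^\bullet$ by giving both
$y_j$ and $dy_j$ degree one. Put
$$
N^k=\ker\bigl(d:P\otimes\Lambda^k\to P\otimes\Lambda^{k+1}\bigr),
\qquad N=N^p .
$$
The operators $\partial_j=\partial/\partial u_j$, $j\in[n]$, act on the
coefficients of forms. They commute with $d$, and their sum is zero. The order
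preserving injection $d_i:[n-1]\to[n]$ that omits $i$ acts on all of these
spaces by the substitution $u_j\mapsto u_{d_i(j)}$, which we denote by $A_i^*$.
When $n=p$ we have $N=Pe$, where
$$
e=dy_1\wedge\dots\wedge dy_p .
$$

\begin{proposition}\label{variation}
The graded spaces $N$ and the substitutions $A_i^*$ underlie a Tate variation on
$G_\bullet$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\tau\partial_j$ commutes with $\nabla$ and preserves the
$\Q$-structure.
\item[(b)] Over $G_p$, the section $\tau^{-p}e$ is flat and rational, and
$$
\nabla(fe)=-\sum_{j=1}^p d\log x_j\otimes(\partial_jf)e,\qquad f\in P.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=(\C^*)^{n+1}/\C^*$, with homogeneous coordinates $t_0,\dots,t_n$. Give
$\cO_T\otimes P_{\le r}$ the connection that sends $f\in P_{\le r}$ to
$\sum_j\partial_jf\,d\log t_j$. Its flat sections are the functions
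$f\bigl((u-\log t)/\tau\bigr)$, $f\in P_{\le r}$. Those for which $f$ has
rational coefficients form a $\Q$-local system $\cP_r$, which is preserved by
each $\tau\partial_j$. Note that $\cP_0=\Q$. Identifying $dy_j$ with
$d\log(t_j/t_0)$ makes $(P_{\le r}\otimes\Lambda^\bullet,d)$ a subcomplex of the
de~Rham complex of $T$ with coefficients in $\cP_r$.

For $\xi\in G_n$, set
$$
X_\xi=\Bigl\{t\in T \Bigm| \sum_j a_jt_j=0
\text{ for all } [a_0:\dots:a_n]\in\xi\Bigr\}.
$$
Its closure in $\PP^n$ is the annihilator of $\xi$, a $(p-1)$-plane transverse
to every coordinate subspace. So $X_\xi$ is the complement of $n+1$ hyperplanes
in general position in $\PP^{p-1}$, and by Ehresmann's theorem the pairs
$(T,X_\xi)$ form a locally trivial family over $G_n$. The cohomology of such a
complement is classical \cite{hattori}: the restriction $H^k(T)\to H^k(X_\xi)$
is bijective for $k<p$, and $H^k(X_\xi)=0$ for $k\ge p$. Hence
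\begin{equation}\label{pair}
H^k(T,X_\xi)=0\quad(k<p),\qquad
H^k(T,X_\xi)\overset{\sim}{\longrightarrow}H^k(T)\quad(k\ge p).
\end{equation}

The groups $H^\bullet(T,X_\xi;\cP_r)\otimes\C$ are computed by the smooth
$P_{\le r}$-valued forms on $T$ that pull back to zero on $X_\xi$. This complex
contains $P_{\le r}\otimes\Lambda^{\ge p}$, because $\dim X_\xi<p$. Filter both
complexes by polynomial degree. On the graded quotients the coefficients are
constant, and there the inclusion is a quasi-isomorphism by (\ref{pair}), since
$H^k(T,\C)=\Lambda^k$. The inclusion is therefore a quasi-isomorphism, and
$$
H^p(T,X_\xi;\cP_r)\otimes\C=N_{\le p+r}.
$$
As $\xi$ varies, the groups $H^p(T,X_\xi;\cP_r)$ form a $\Q$-local system. Taking
the union over $r$, we obtain a flat connection $\nabla$ on $\cO_{G_n}\otimes N$
and a $\Q$-structure for which every $N_{\le m}$ is rational. Property (a) holds
because $\tau\partial_j$ is an endomorphism of $\cP_r$. The projection of tori
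that forgets $t_i$ maps $X_\xi$ into $X_{A_i\xi}$, and substitution maps the
pullback of $\cP_r$ into $\cP_r$. The induced map on relative cohomology is
$A_i^*$, which is thus flat and rational.

It remains to compute $\nabla$. The space $\Lambda^p$ has the basis
$$
e_J=\bigwedge_{j\in J}d\log(t_j/t_0),\qquad J\subseteq\{1,\dots,n\},\ |J|=p.
$$
For each $J$, the plane $\xi$ contains exactly one point $a$ whose coordinates
vanish outside $J\cup\{0\}$, and the ratios $a_j/a_0$, $j\in J$, are units on
$G_n$. Consider the form
$$
\hat e_J=\bigwedge_{j\in J}d\log\frac{a_jt_j}{a_0t_0}
$$
on $G_n\times T$. It pulls back to zero on the total space of the family
$X_\xi$, where the $p$ functions $a_jt_j/a_0t_0$ have sum $-1$.

Given $\phi=\sum f_Je_J\in N_m$, the form $\hat\phi=\sum f_J\hat e_J$ therefore
vanishes on that total space, and it restricts to $\phi$ on each fiber
$\{\xi\}\times T$. Modulo terms with two or more differentials from $G_n$,
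$$
\hat\phi\equiv\phi+\sum_\nu\beta_\nu\wedge\psi_\nu ,
$$
where $\beta_\nu\in B^1(G_n)$ and $\psi_\nu\in P\otimes\Lambda^{p-1}$ has degree
$m-1$. Since $\phi$ and the $\beta_\nu$ are closed, the covariant differential
of $\hat\phi$ is congruent to $-\sum\beta_\nu\wedge d\psi_\nu$. The Gauss--Manin
connection is computed by differentiating such a lift and keeping the terms
with one differential from the base \cite{ko}. So
$$
\nabla\phi=-\sum_\nu\beta_\nu\otimes d\psi_\nu\in B^1(G_n)\otimes N_{m-1},
$$
and $N$ is a Tate variation.

When $n=p$ the lift of $fe$ is $f\bigwedge_j(dy_j+d\log x_j)$, which gives the
formula in (b). Finally, $\tau^{-p}e$ is rational because it lies in
$H^p(T,\Q)=H^p(T,X_\xi;\cP_0)$.
\end{proof}

\section{The Koszul Resolution}\label{sec:koszul}

The Koszul complex of a $\C[\partial_0,\dots,\partial_n]$-module $M$ is
$$
K_j(M)=M\otimes{\textstyle\bigwedge^j}(\eps_0,\dots,\eps_n),\qquad
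\kappa=\sum_{l=0}^n\partial_l\otimes\frac{\partial}{\partial\eps_l}:
K_j(M)\to K_{j-1}(M).
$$
Write $H_j(M)$ for its homology. Declare each $\tau\eps_l$ to be a flat rational
section of degree $-1$, and put $A_i^*\eps_l=\eps_{d_i(l)}$. By
(\ref{variation})(a), $K_\bullet(N)$ is then a complex of Tate variations on
$G_\bullet$. Let $R^\bullet$ be its quotient complex
$$
R^0=K_p(N)/\kappa K_{p+1}(N),\qquad R^k=K_{p-k}(N)\quad(1\le k\le p).
$$

\begin{proposition}\label{resolution}
There is an exact sequence
$$
0\to\Q\to R^0\to\dots\to R^p\to0
$$
of Tate variations on $G_\bullet$. Over $G_p$, the first map sends $1$ to the
class of $\eta=e\otimes\eps_1\cdots\eps_p$.
\end{proposition}

\begin{proof}
Replace the generator $\eps_0$ by $\sigma=\eps_0+\dots+\eps_n$. Since
$\sum\partial_j=0$, this gives a decomposition of complexes
\begin{equation}\label{tensor}
K_\bullet(P)={\textstyle\bigwedge}(\sigma)\otimes\bigotimes_{j=1}^n
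\Bigl(\C[y_j]\eps_j\xrightarrow{\ \partial_j\ }\C[y_j]\Bigr),
\end{equation}
with zero differential on the first factor. Each $\partial_j$ here is onto, with
kernel $\C\eps_j$. So $H_j(P)=0$ for $j<n$, and $H_n(P)$ is the line spanned by
$\eps_1\cdots\eps_n$.

By the polynomial Poincar\'e lemma, $N^0=\C$ and the sequences
$$
0\to N^k\to P\otimes\Lambda^k\xrightarrow{\ d\ }N^{k+1}\to0
$$
are exact. The middle term is a sum of copies of $P$, so the connecting map
$H_j(N^{k+1})\to H_{j-1}(N^k)$ is surjective for $j\le n$ and bijective for
$j<n$. Composing $p$ of these maps, we obtain surjections
$$
\delta:H_j(N)\to H_{j-p}(\C),\qquad j\le p,
$$
which are bijective unless $j=n=p$. The target is $0$ for $j<p$, and is $\C$ for
$j=p$. If $j=n=p$, then $N=Pe$, so the source is the line spanned by $\eta$, and
$\delta$ is bijective in this case too.

Thus $R^\bullet$ has cohomology only in degree $0$, where it is the line
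$H_p(N)$. Naturality of the connecting maps gives $\delta A_i^*=\delta$ on this
line. All iterated face maps $G_n\to G_p$ therefore pull $\eta$ back to one and
the same generator of $H_p(N)$. This generator is flat, rational and of degree
$0$, because the same is true of
$\eta=\tau^{-p}e\otimes(\tau\eps_1)\cdots(\tau\eps_p)$. It defines the map
$\Q\to R^0$.
\end{proof}

We regard $e$ as a section of $R^p=N$ over $G_p$.

\begin{lemma}\label{cocycle}
{\rm(a)} Over $G_{p+1}$ we have $\sum_i(-1)^iA_i^*e=0$.

{\rm(b)} In $\cF(G_p,R^\bullet)$, the cocycle $e$ is cohomologous to
$\pm\vol\otimes\eta$.
\end{lemma}

\begin{proof}
Let $\iota$ be contraction with $\sum\partial/\partial u_j$. Then
$e=\iota(du_0\wedge\dots\wedge du_p)$, so the sum in (a) is
$\iota\iota(du_0\wedge\dots\wedge du_{p+1})=0$.

The algebra $B^\bullet(G_p)$ is the exterior algebra on the $d\log x_j$. By
(\ref{tensor}) and (\ref{variation})(b), the total complex of
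$B^\bullet(G_p)\otimes K_\bullet(N)$ is the tensor product of
$\bigwedge(\sigma)e$ with the $p$ complexes
$$
{\textstyle\bigwedge}(d\log x_j)\otimes\C[y_j]\otimes
{\textstyle\bigwedge}(\eps_j).
$$
In the $j$th of these, $D(y_j\eps_j)=1-d\log x_j\otimes\eps_j$, so the cocycles
$1$ and $d\log x_j\otimes\eps_j$ are cohomologous. Taking the product over $j$,
we find that $e$ is cohomologous to $\pm\vol\otimes\eta$. Both lie in the direct
summand $\cF(G_p,K_\bullet(N))$, of which $\cF(G_p,R^\bullet)$ is a quotient.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We first recall the definitions from \cite{hm}; see also \cite[\S9]{hain}. Let
$Y$ be a Zariski open subset of a grassmannian, with a universal cover
$\widetilde Y$. Let $\Omega^\bullet(Y)$ be its algebra of holomorphic forms with
logarithmic poles at infinity. The homotopy invariant iterated integrals of
elements of $\Omega^1(Y)$ form an algebra $\Ot$ of functions on $\widetilde Y$,
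and the multivalued de~Rham complex is
$\Omt^\bullet=\Ot\otimes\Omega^\bullet(Y)$. It has a multiplicative weight
filtration, in which $W_{2k}$ contains $B^k(Y)$ and the iterated integrals of
length $\le k$.

Let $\p$ be the rational Malcev Lie algebra of the deck group. Its weight
filtration has $W_{-2k}\p$ equal to the $k$th term of the lower central series.
If $M$ is a union of unipotent representations of the deck group, such as
$\Omt^\bullet$, let $C(M)=\bigwedge^\bullet\p^*\otimes M$ be the complex of
continuous cochains of $\p$. Tensor products carry the tensor product
filtration. The multivalued Deligne complex is
$$
MD(Y,\Q(p))=\cone\Bigl(W_{2p}C(\tau^p\Q)\oplus F^pW_{2p}C(\Omt^\bullet)
\to W_{2p}C(\Omt^\bullet)\Bigr)[-1],
$$
where the map is the difference of the inclusions. All we need to know about the
Hodge filtration $F^p$ is that it contains $\Omega^p(Y)$, viewed as a space of
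$0$-cochains.

To apply these functors to $G_\bullet$ one needs a {\it lift}, that is, a choice
of universal covers and of liftings of the face maps that satisfy the simplicial
identities. Lifts exist \cite[(5.4)]{hm}. Indeed, one can send real numbers
$s_0<\dots<s_n$ to the space of linear relations among the vectors
$(1,s_j,\dots,s_j^{p-1})$. This maps a simplicial space with contractible terms
to $G_\bullet$, and these terms serve as base points. Fix any lift. The cohomology
of $MD(G_\bullet,\Q(p))$ is $\Hmd^\bullet(G^p_\bullet,\Q(p))$.

\begin{theorem}\label{main}
For every $p\ge1$ the following hold.
\begin{enumerate}
\item[(a)] There is a class in $\Hmd^{2p}(G^p_\bullet,\Q(p))$ that restricts to
the volume form on $G^p_0$. More precisely, it is represented by a cocycle whose
$F^p$ component is $\vol$.
\item[(b)] There is an element $Z_p$ of $W_{2p}\Omt^\bullet(G^p_\bullet)$ with
$DZ_p=\vol$. Its component $L_p\in W_{2p}\Ot(G^p_{p-1})$ satisfies
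{\rm(\ref{functional})}.
\item[(c)] There is a class in $\Hdel^{2p}(G^p_\bullet,\Q(p))$ whose image in
$H^{2p}(G^p_\bullet,\C)$ is represented by $\vol$.
\end{enumerate}
\end{theorem}

\begin{proof}
We introduce coefficients into the Deligne complex. For a Tate variation $E$ on
$Y$, let $V(E)$ be the space of rational flat sections over $\widetilde Y$. Write
$\nabla=d+\omega$, and decompose $s\in W_{2m}V(E)$ as $\sum_{k\le m}s_k$, where
$s_k$ takes values in $E_k$. Flatness says that $s_m$ is constant and that
$ds_k=-\omega s_{k+1}$. By descending induction, the coordinates of $s_k$ are
iterated integrals of length $\le m-k$. So there is an inclusion
$V(E)\subseteq\Ot\otimes E$, which respects the weight filtrations and the action
of the deck group. Give $\Omt^\bullet\otimes E$ the differential $\nabla$, and
define
$$
\cD(Y,E)=\cone\Bigl(W_{2p}C(\tau^pV(E))\oplus\cF(Y,E)
\to W_{2p}C(\Omt^\bullet\otimes E)\Bigr)[-1].
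$$
Here $\cF(Y,E)$ is included as a complex of invariant $0$-cochains. The
construction is natural in $(\widetilde Y\to Y,E)$, and $\cD(Y,\Q)$ is a
subcomplex of $MD(Y,\Q(p))$.

The functor $E\mapsto\cD(Y,E)$ is exact. Indeed, a short exact sequence of Tate
variations gives a split sequence of graded vector spaces $E$, and a split
sequence of filtered vector spaces $V(E)$. It now follows from
(\ref{resolution}) that
\begin{equation}\label{qis}
\cD(G_\bullet,\Q)\to\cD(G_\bullet,R^\bullet)
\end{equation}
is a quasi-isomorphism.

By (\ref{variation})(b), $e$ is an invariant element of $W_{2p}\tau^pV(R^p)$ over
$G_p$. It also lies in $\cF(G_p,R^p)$. By (\ref{cocycle})(a), the triple
$(e,e,0)$ is therefore a cocycle of $\cD(G_\bullet,R^\bullet)$. It has simplicial
degree $p$ and degree $p$ in $R^\bullet$, so its total degree is $2p$. Let
$(b,f,z)$ be a cocycle of $\cD(G_\bullet,\Q)$ whose image under (\ref{qis}) is
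cohomologous to it.

For reasons of degree, $f$ lies in $B^p(G_p)$. Projecting to the quotient complex
$\cF(G_p,R^\bullet)$, we see that $f\otimes\eta$ is cohomologous there to $e$,
and hence, by (\ref{cocycle})(b), to $\pm\vol\otimes\eta$. Since $\cF$ is exact,
the map $B^p(G_p)\to H^p(\cF(G_p,R^\bullet))$ is bijective. So $f=\pm\vol$. After
a change of sign if necessary, $(b,f,z)$ is the cocycle required in (a).

Up to the sign of $z$, the cocycle condition includes the equation $Dz=\vol-b$.
Apply the chain map $C(M)\to M$ that keeps only $0$-cochains. This gives
$Z\in W_{2p}\Omt^\bullet(G_\bullet)$ with $DZ=\vol-c$, where $c\in\tau^p\Q$ is a
constant function on $G_{2p}$. Since $\sum_{i=0}^{2p}(-1)^i=1$, the function $c$
is the coboundary of a constant function on $G_{2p-1}$. Adding the latter to $Z$
gives $Z_p$. The component of $DZ_p=\vol$ on $G_{2p}$ is (\ref{functional}). This
proves (b).

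For (c), note that $W_{2p}R^\bullet$ is a resolution of $\Q$ by local systems of
finite rank. Its de~Rham complex over $G_\bullet$ computes
$H^\bullet(G_\bullet,\C)$ and contains $\cF(G_\bullet,R^\bullet)$, in which the
image of $\vol$ is cohomologous to $\pm e$ by the choice of $(b,f,z)$. As
$\tau^{-p}e$ is a rational cocycle, the class of $\vol$ lies in
$\tau^pH^{2p}(G_\bullet,\Q)$. It is represented by a single logarithmic $p$-form,
so it also lies in $F^p\cap W_{2p}$ for the mixed Hodge structure of
\cite[\S8]{deligne}. It is thus an element of
$$
\Hom_{\mathrm{MHS}}\bigl(\Q,H^{2p}(G_\bullet,\Q(p))\bigr).
$$
The group $\Hdel^{2p}(G_\bullet,\Q(p))$ maps onto this one \cite{beilinson},
which proves (c).
\end{proof}

A lift of a dense open subset $U^p_\bullet$ of $G^p_\bullet$ induces a compatible
lift of $G^p_\bullet$, by using the same base points and connecting paths. By
restriction, the theorem then holds on $U^p_\bullet$. In particular, it contains
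\cite[(7.8)]{hain} and the existence assertion of \cite[(7.4)]{hain}.

\begin{remark}\label{unique}
Suppose that each $W_{2p}\Omt^\bullet(U^p_q)$ has no cohomology in positive
degrees. This is the property of rational $K(\pi,1)$s used in
\cite[(7.4)]{hain}. Then $Z_p$ is unique on $U^p_\bullet$ up to a coboundary.
Indeed, $W_{2p}\Omt^\bullet(U^p_\bullet)$ is quasi-isomorphic to its subcomplex
of constants. There the differential from degree $2p-1$ to degree $2p$ is
bijective, so $H^{2p-1}$ vanishes.
\end{remark}

\section{The Constructible Topology}\label{sec:counter}

We recall the definitions of \cite[\S\S2, 4, 5]{hain} in the case of $G^3_1$.
This variety is a torus bundle over the space $Y$ of projective equivalence
classes of five points $z_0,\dots,z_4$ of $\PP^2$, no three of them collinear. A
{\it derived configuration} is obtained from the ten lines $z_iz_j$ and their
points of intersection by repeating the following step: join some $z_j$ to
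another point already present, and add the new points of intersection. Its
{\it template} is the isomorphism class of its poset of points and lines, with
the $z_j$ marked. For a template $\Theta$, let $E(\Theta)\subseteq G^3_1$ be the
Zariski closure of the set of points having a derived configuration with
template $\Theta$. The closed sets of the {\it constructible topology} are the
finite unions of the $E(\Theta)$.

A variety $U$ with Malcev Lie algebra $\p$ is a {\it rational $K(\pi,1)$} if the
natural map $H^\bullet_{cts}(\p)\to H^\bullet(U,\Q)$ is bijective. Hain points
out that a Zariski open set need not contain a non-empty open rational
$K(\pi,1)$ \cite[\S1]{hain}. The same difficulty occurs in the constructible
topology.

\begin{proposition}
There is a non-empty constructible open subset of $G^3_1$ in which no non-empty
Zariski open subset is a rational $K(\pi,1)$.
\end{proposition}

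\begin{proof}
Choose affine coordinates in which $z_0$ and $z_1$ are the horizontal and
vertical points at infinity, $z_2=(0,0)$ and $z_3=(1,1)$. The slopes $\lambda$ of
$z_2z_4$ and $\mu$ of $z_3z_4$ identify $Y$ with
$$
\{(\lambda,\mu)\in\C^2\mid\lambda,\mu\notin\{0,1\},\ \lambda\ne\mu\}.
$$
From a point $(c,c)$ of the diagonal $z_2z_3$, move vertically to the line
$z_2z_4$ and then horizontally back to the diagonal. This replaces $c$ by
$\lambda c$. The same operation with $z_3z_4$ replaces $c$ by $1-\mu(1-c)$. Apply
the first operation twice to $z_3$, and the second three times to $z_2$. Every
line drawn passes through $z_0$ or $z_1$, so the result is a derived
configuration. The two end points have $c=\lambda^2$ and $c=1-\mu^3$. They
coincide exactly on the curve of genus one
$$
\Gamma:\ \lambda^2+\mu^3=1 .
$$

On a dense open subset of $\Gamma$ this configuration has a constant template
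$\Theta$. Conversely, suppose that a point of $Y$ has a derived configuration
with template $\Theta$. Each step above joins two distinct points or intersects
two distinct lines, so an isomorphism of marked posets carries each step to the
corresponding one. The two end points then coincide, and the point lies on
$\Gamma$. Hence $E(\Theta)$ is the inverse image of $\Gamma$, a smooth
irreducible divisor in $G^3_1$.

Let $U$ be a non-empty Zariski open subset of $G^3_1-E(\Theta)$. Choose a dense
open subset $S$ of $E(\Theta)$ such that $U\cup S$ is open in $G^3_1$. The residue
$H^2(U)\to H^1(S)(-1)$ is a morphism of mixed Hodge structures, whose target has
weights $3$ and $4$. It sends the class of
$$
\frac{d\lambda\wedge d\mu}{\lambda^2+\mu^3-1}
$$
to that of $d\mu/2\lambda$. The latter form extends to a non-zero holomorphic
form on a smooth completion of $S$, so its class is a non-zero element of
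$W_1H^1(S)$. It follows that $\mathrm{Gr}^W_3H^2(U)\neq0$.

On the other hand, $U$ is a rational variety, so $H^1(U)$ is pure of weight $2$.
Therefore $\p$ and $H^\bullet_{cts}(\p)$ have only even weights. The map
$H^2_{cts}(\p)\to H^2(U,\Q)$ is a morphism of mixed Hodge structures
\cite[(11.7)]{ch}, so it is not onto.
\end{proof}

The step that fails in the proof of \cite[(6.1)]{hain} is the claim that
constructible closed sets cut the general fiber of a face map in hyperplanes. The
example leaves open whether $G^p_\bullet$ has some dense open subset all of whose
terms are rational $K(\pi,1)$s. By Theorem~\ref{main}, the existence of higher
logarithms does not depend on the answer.

\end{document}
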